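\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\proof{{\noindent\it Proof: }}
\def\fin{\nolinebreak\ $\square$\medskip}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\JJ{\mathcal{J}}
\def\WW{\mathcal{W}}
\def\Gw{G_\omega}
\def\Wt{\widetilde W}
\def\PQ{(\PP_1)^4}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}

\begin{document}

\noindent{\bf\LARGE Lines on an arbitrary genus 9 Fano 4-fold}

\vskip1cm
\noindent{\large\bf Introduction:}

We work over $\CC$. Fix a symplectic vector space $(W,\omega)$ of dimension $6$, and let
$\Gw\subset\PP_{13}$ be the variety of its Lagrangian subspaces. By Mukai's classification
\cite{Mk}, the Fano $4$-folds of genus $9$, index $2$ and Picard number $1$ are the smooth
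intersections of $\Gw$ with two hyperplanes. F.~Han proved in \cite{H} that the lines of a
\emph{generic} such $4$-fold are parametrized by a hyperplane section of $\PQ$.

\begin{description}
\item[\sc Notations:] \ \\
{\it Put $V=H^0(\OO_{\Gw}(1))$. We denote by $L$ any $2$-dimensional subspace of $V$, by
$B\subset\Gw$ its zero scheme, which may be singular, and by $F_B$ the Hilbert scheme of
lines of $B$. A hyperplane section of a polarized variety is a member of $|\OO(1)|$.}
\end{description}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact range of Han's theorem, on both sides of the correspondence.

In section 1 we attach to the pencil $L$ a quaternion algebra and an explicit degeneration
$\Sigma_f$ of $\PQ$. In section 2 we prove that $F_B$ is a hyperplane section of $\Sigma_f$
for every $B$ with isolated singularities, and that \emph{$F_B$ is a hyperplane section of
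$\PQ$ if and only if $B$ is smooth} (theorem \ref{main}). When the singularities of $B$ are
not isolated we give no description of $F_B$.

The moduli of the two sides have been studied separately: those of $B$ by Dedieu--Manivel
\cite{DM}, Liu \cite{L} and Manivel \cite{Ma}, and those of the hyperplane sections by
Cheltsov--Fedorchuk--Fujita--Kaloghiros \cite{CFFK}. Both GIT quotients are
$\PP_3/W(F_4)$. In section 3 we compute the equation of $F_B$. The map $B\mapsto F_B$ turns
out to be the Gauss map of the desmic pencil of quartic surfaces.

In section 4 we deduce exactly which hyperplane sections of $\PQ$ are varieties of lines
(theorem \ref{image}). \emph{All the smooth ones are, and the general one comes from exactly
nine non-isomorphic $4$-folds} (theorem \ref{nine}). In particular $F_B$ does not determine
$B$.
\end{abstract}

\section{Construction of a quaternion algebra}

We identify $V$ with the space of primitive $3$-forms on $W$, and we use the following facts
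from \cite[\S2]{IR}. The hyperplanes tangent to $\Gw$ form a quartic
$\check G=\{q=0\}\subset\PP(V)$. Its complement and its smooth locus are two orbits of
$Sp(W)$. Its singular locus has dimension $9$, and cuts a cubic hypersurface on the $\PP_6$
of hyperplanes tangent at a given point. So a singular point of $\check G$ is tangent to
$\Gw$ along a locus of dimension at least $2$. By biduality, a smooth point $\phi$ is
tangent at a single point $u$, and $dq_\phi$ is a nonzero multiple of the evaluation at $u$.

Write $W=W_1\oplus W_2\oplus W_3$, with coordinates $(x_k,y_k)$ on $W_k$ and
$\omega=\sum x_k\wedge y_k$. On the subspace $W_1^\vee\otimes W_2^\vee\otimes W_3^\vee$ of
$V$, the quartic $q$ is Cayley's hyperdeterminant. The two orbits above are those of
$$\phi_+=x_1x_2x_3+y_1y_2y_3,\qquad \phi_\flat=y_1x_2x_3+x_1y_2x_3+x_1x_2y_3 .$$

\begin{lemma}\label{sing}
The singularities of $B$ are isolated if and only if the line $\PP(L)$ is not in $\check G$
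and misses its singular locus. Moreover $B$ is smooth if and only if $\PP(L)$ meets
$\check G$ in exactly $4$ distinct points.
\end{lemma}
\proof A point of $B$ is singular when some member of $\PP(L)$ is tangent there. So a
singular point of $\check G$ on $\PP(L)$ gives at least a curve of singular points. A smooth
point gives one singular point if $\PP(L)$ is tangent to $\check G$ there, and none
otherwise. If $\PP(L)$ is contained in the smooth locus, the contact point is given by
cubics without common zero, so it describes a curve. \fin

\subsection{Data associated to a 3-form}

An element $\phi$ of $V$ defines a skew product on $W$ by
$$\omega(w*w',w'')=\phi(w,w',w'').$$
The operator $\ad_w:w'\mapsto w*w'$ is self-adjoint for $\omega$, and its trace is zero
because $\phi$ is primitive. We put
$$\mu_\phi(w,w')=\tfrac14\tr(\ad_w\ad_{w'}),\qquad \mu_\phi(w)=\mu_\phi(w,w).$$
This is the classical quadratic covariant of $\phi$. The smooth locus of $\check G$ is known
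to carry a family of conics \cite{IR} and an Azumaya algebra \cite{K}. We need a concrete
version of this structure.

\begin{lemma}\label{xi}
(i) If $q(\phi)\neq0$, then $\mu_\phi$ is nondegenerate.

(ii) Let $R$ be a finite $\CC$-algebra, and $\phi\in V\otimes R$ an $R$-point of the smooth
locus of the cone $\{q=0\}$. There is an $R$-linear surjection
$\xi:W\otimes R\to\mathfrak{sl}_2(R)$ such that, in the matrix algebra $M_2(R)$,
\begin{equation}\label{quat}
\xi(w)\xi(w')=\mu_\phi(w,w')+\xi(w*w').
\end{equation}
Its kernel is the kernel of $\mu_\phi$, and it is unique up to conjugation. For $R=\CC$ this
kernel is the Lagrangian subspace at which $\phi$ is tangent.
\end{lemma}
\proof (i) For $\phi_+$ we have $(x,y)*(x',y')=(y\times y',-x\times x')$, which gives
$\mu_{\phi_+}=\sum x_ky_k$.

(ii) Take $W=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with elements $(\xi,\eta)$ and
$\omega=\tr(\xi\eta'-\eta\xi')$, and take
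$$\phi=\tfrac12\tr\big([\xi,\xi']\eta''+[\xi,\eta']\xi''+[\eta,\xi']\xi''\big).$$
In an orthonormal basis of $\mathfrak{sl}_2$ this is a nonzero multiple of $\phi_\flat$. The
product is $\frac12([\xi,\xi'],-[\xi,\eta']-[\eta,\xi'])$, so
$\mu_\phi=\frac12\tr(\xi\xi')$ and (\ref{quat}) holds. The form $\phi$ vanishes when two of
its arguments are in $\{\xi=0\}$, so it is tangent at this subspace.

The maps $(x,y)\mapsto(cx,c^{-1}y)$ rescale $\phi_\flat$, so the smooth locus of the cone is
a single $Sp(W)$-orbit. The orbit map is smooth, hence any $R$-point is conjugate over $R$
to our example. Finally (\ref{quat}) describes the algebra $M_2(R)$ intrinsically as
$R\oplus(W\otimes R)/\ker\mu_\phi$, which gives the uniqueness. \fin

By the same smoothness argument, $\xi$ can be chosen holomorphically when $(R,\phi)$ moves
in a small flat family.

\begin{description}
\item[\sc Notations:] \ \\
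{\it Until theorem \ref{main}, the singularities of $B$ are isolated. Choose a basis
$\phi_0,\phi_\infty$ of $L$ with $q(\phi_\infty)=1$, and put
$$\phi_t=\phi_0+t\phi_\infty,\qquad f(t)=q(\phi_t),\qquad R=\CC[t]/(f),\qquad A=M_2(R).$$
We apply lemma \ref{xi} to $\phi_t\in V\otimes R$. The roots of $f$ are denoted by $t_i$,
and $U_i\subset W$ is the kernel of $\mu_{\phi_{t_i}}$.}
\end{description}

Let $\rho:R\to\CC$ be the coefficient of $t^3$. The pairing $\rho(rr')$ is nondegenerate on
$R$, so $\rho\circ\det$ is a nondegenerate quadratic form on the $16$-dimensional space $A$.
The next lemma uses this form as Mumford does for theta characteristics in \cite{Mf}.

\begin{lemma}\label{lag}
The map
$$a:\Wt=W\oplus L^\vee\to A,\qquad a(w,\ell)=\ell(\phi_t)+\xi(w)$$
identifies $\Wt$ with a maximal isotropic subspace of $A$.
\end{lemma}
\proof We have
\begin{equation}\label{det}
\det a(w,\ell)=\ell(\phi_t)^2-\mu_{\phi_t}(w).
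\end{equation}
This has degree at most $2$ in $t$, so the image is isotropic. If $a(w,\ell)=0$, then
$\ell(\phi_t)$ and $\mu_{\phi_t}(w,\cdot)$ vanish modulo $f$, hence identically. So $\ell=0$,
and $w=0$ by lemma \ref{xi}(i). \fin

\subsection{The degenerations of $\PQ$}

Let $\mathrm{Quot}$ be the scheme of quotients of length $4$ of the module $\CC[t]^2$. It is
smooth of dimension $8$, and the characteristic polynomial of $t$ is a projective morphism
from $\mathrm{Quot}$ to the affine space of monic quartics. We denote by $\Sigma_f$ the
fibre over $f$. Its points are submodules $N\subset R^2$, and $\OO(1)$ is the Pl\"ucker
bundle of $G(4,R^2)$.

The variety $\Sigma_f$ is a product indexed by the roots of $f$. The factors are Schubert
varieties of the affine Grassmannian of $GL_2$: a simple root gives $\PP_1$, and a double
root gives a quadric cone. For smooth $B$ we get $\PQ$ in its Segre embedding.

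\begin{lemma}\label{sigma}
The scheme $\Sigma_f$ is an irreducible normal local complete intersection, of dimension $4$
and degree $24$, and its Picard group has no torsion. For $N\in\Sigma_f$, the space
$J_N\subset A$ of matrices with both rows in $N$ is maximal isotropic.
\end{lemma}
\proof Localize at a root of multiplicity $n$, say $t=0$. In a suitable basis
$N=t^jR\oplus t^{n-j}R$ with $0\le 2j\le n$, and the submodules of this type form an
irreducible family of dimension $n-2j$. Two elements of $N$ have zero determinant, which
proves the last assertion.

All the fibres have dimension $4$, so they form a flat family of local complete
intersections, with the degree $24$ of $\PQ$. Let $\Sigma^\circ\subset\Sigma_f$ be the open
set where $N$ is a direct summand of rank $1$. Its complement has dimension at most $2$.
After a constant change of basis, such an $N$ is generated by $(1,g(t))$ with $\deg g\le3$,
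and $(f,g)$ are local coordinates on $\mathrm{Quot}$. So $\Sigma^\circ$ is smooth and
$\Sigma_f$ is normal. Finally $\Sigma^\circ$ is an iterated affine bundle over a product of
projective lines. So it is irreducible, and its Picard group, which contains that of
$\Sigma_f$, is free. \fin

\section{The variety of lines of an arbitrary $B$}

\subsection{A Pfaffian divisor in $\Sigma_f$}

\begin{lemma}\label{corank}
For all $N\in\Sigma_f$, the space $J_N\cap\Wt$ has dimension $0$ or $2$, and its projection
to $W$ is injective.
\end{lemma}
\proof The elements of $J_N$ have zero determinant in $R$. By (\ref{det}), an element
$(w,\ell)$ of $J_N\cap\Wt$ satisfies
\begin{equation}\label{Y}
\ell(\phi)^2=\mu_\phi(w)\quad\mbox{for all }\phi\in L.
\end{equation}
So the projection is injective. Moreover $(w,\ell)\mapsto(w,\ell(\phi_\infty))$ embeds
$J_N\cap\Wt$ as an isotropic subspace of a nondegenerate quadratic space of dimension $7$.
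Its dimension is therefore at most $3$.

The parity of this dimension is locally constant in families \cite{Mf}. The varieties
$\Sigma_f$ are connected, and the admissible pairs $(\phi_0,\phi_\infty)$ form a Zariski open
subset of $V^2$. So one example is enough.

Let $L$ be spanned by $\phi_\flat$ and by the form $\phi_\flat'$ obtained by exchanging $x$
and $y$. Then $q(s\phi_\flat+s'\phi_\flat')=-3s^2s'^2$, up to a constant. So $L$ is
admissible, $f=g^2$ with $g=(t-t_1)(t-t_2)$, and $U_1=\{x=0\}$, $U_2=\{y=0\}$. Take
$N=gR^2$. If $(w,\ell)\in J_N$, then $a(w,\ell)$ vanishes at $t_1$ and $t_2$, so $\ell=0$
and $w\in U_1\cap U_2=0$. \fin

Let $OG$ be the variety of maximal isotropic subspaces $J\subset A$ in the same family as
$\Wt$, and $\JJ$ its tautological bundle. The $J$ which meet $\Wt$ form a divisor $\Theta$
with $\OO(2\Theta)=\det\JJ^\vee$ (see \cite[\S1]{EPW}). Locally the pairing
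$\JJ\to\Wt^\vee\otimes\OO$ is a skew matrix, whose Pfaffian $\theta$ is an equation of
$\Theta$. Near a point of corank $2$, this matrix is the sum of an invertible block and of
$\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)$. So near such a point
$\Theta$ is the scheme where the rank is at most $6$, the kernel $\KK=\JJ\cap\Wt$ is a
subbundle of rank $2$ on $\Theta$, and the normal bundle of $\Theta$ is $\det\KK^\vee$.

Let $D\subset\Sigma_f$ be the inverse image of $\Theta$ under $N\mapsto J_N$. By lemma
\ref{corank}, the projection of $\KK$ to $W$ defines a morphism
$$\pi:D\to G(2,W).$$

\begin{proposition}\label{D}
The scheme $D$ is a hyperplane section of $\Sigma_f$, and $\pi^*\OO(1)=\OO_D(1)$. In
particular $\pi$ is finite.
\end{proposition}
\proof As $J_N=N\oplus N$, the pullback of $\OO(2\Theta)$ is $\OO(2)$. By lemma \ref{sigma},
that of $\OO(\Theta)$ is $\OO(1)$. This gives the assertions on $\pi$, and it remains to
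exclude $D=\Sigma_f$.

Suppose $D=\Sigma_f$. As $\pi$ is finite, for general $N$ the plane $\pi(N)$ is contained in
no $U_i$. Then a general element of $\KK_N$ is a matrix which is nonzero at each $t_i$, so
its rows generate $N$. Hence $\PP(\KK)$, of dimension $5$, maps generically injectively to
the subvariety of $\PP(\Wt)$ defined by (\ref{Y}). This subvariety is finite over $\PP(W)$,
so $\mu_{\phi_t}(w)$ is a square in $\CC[t]$ for every $w$.

Writing $\mu_{\phi_t}=\mu_0+2t\mu_1+t^2\mu_2$, we get the identity $\mu_1^2=\mu_0\mu_2$ on
$W$. The quadric $\mu_2=\mu_{\phi_\infty}$ is irreducible, so $\mu_{\phi_t}=(t+c)^2\mu_2$
for some constant $c$. But $\mu_{\phi_{-c}}$ has rank $3$ or $6$ by lemma \ref{xi}, a
contradiction. \fin

\subsection{Comparison with $F_B$}

We start from the description of $F_B$ used in \cite[\S2]{H}. The lines of $\Gw$ are
parametrized by the $7$-dimensional variety $\Gw(2,W)$ of isotropic planes, with
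tautological bundle $K_2$. The scheme $F_B$ is defined there by
\begin{equation}\label{FB}
\phi(K_2,K_2,K_2^\bot)=0\quad\mbox{for all }\phi\in L,
\end{equation}
that is, by a section of $(K_2^\bot/K_2)^\vee(1)^{\oplus2}$. In terms of the Schubert classes
of $G(2,6)$, the top Chern class of this bundle has degree $4\sigma_2^2\sigma_1^4=24$. So
$F_B$ is not empty and its components have dimension at least $3$. If it has dimension $3$,
it is a local complete intersection of degree $24$.

Let $G^\circ\subset G(2,W)$ be the complement of the planes $G(2,U_i)$, and put
$F^\circ=F_B\cap G^\circ$, $D^\circ=\pi^{-1}(G^\circ)$.

\begin{lemma}\label{psi}
There is a closed immersion $\psi:F^\circ\to D^\circ$ such that $\pi\circ\psi$ is the
inclusion of $F^\circ$ in $G^\circ$.
\end{lemma}
\proof All computations are with local sections on the scheme $F^\circ$. Condition
(\ref{FB}) says that $K_2$ is stable under the product attached to any $\phi\in L$. As $K_2$
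has rank $2$, there is a unique linear map $K_2\to L^\vee\otimes\OO$, $w\mapsto\ell_w$, with
$$w*w'=\ell_{w'}(\phi)\,w-\ell_w(\phi)\,w' .$$
Fix $\phi$ and write $\ell=\ell_w(\phi)$, $\ell'=\ell_{w'}(\phi)$.

The operator $\ad_w$ preserves the flag $K_2\subset K_2^\bot$. On $K_2$ it has trace $-\ell$
and its square has trace $\ell^2$. By duality the same holds on $W/K_2^\bot$. On
$K_2^\bot/K_2$ it is self-adjoint for a symplectic form of rank $2$, so it is a scalar. This
scalar is $\ell$, because $\tr\ad_w=0$. Hence $\mu_\phi(w)=\ell^2$, and
$\mu_\phi(w,w')=\ell\ell'$. For $\phi=\phi_t$, relation (\ref{quat}) now gives
\begin{equation}\label{ideal}
\big(\ell'+\xi(w')\big)\big(\ell-\xi(w)\big)
=\ell\,\xi(w')-\ell'\xi(w)-\xi(w'*w)=0 .
\end{equation}

The second factor is the adjugate of $a(w,\ell_w)$. So (\ref{ideal}) says that each row of
$a(w',\ell_{w'})$ has zero determinant with each row of $a(w,\ell_w)$. Near a point of
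$F^\circ$ we can choose $w$ outside all the $U_i$. Then $a(w,\ell_w)$ is nonzero at each
$t_i$ and has zero determinant. So its rows generate a direct summand $N$ of rank $1$ in
$(R\otimes\OO)^2$, and $N$ contains the rows of all the $a(w',\ell_{w'})$. In particular $N$
does not depend on $w$, and it defines a morphism $\psi:F^\circ\to\Sigma_f$.

The pairs $(w,\ell_w)$ form a subbundle of rank $2$ of $\Wt\otimes\OO$ contained in $J_N$.
So $\psi$ factors through $D$, and $\pi\circ\psi$ is the inclusion. This inclusion is a closed
immersion into $G^\circ$, hence $\psi$ is a closed immersion into $D^\circ$. \fin

\begin{theorem}\label{main}
Let $B$ be the intersection of $\Gw$ with any linear space of codimension $2$.

(i) If $B$ has at most isolated singularities, the scheme $F_B$ is isomorphic to the
hyperplane section $D$ of $\Sigma_f$.

(ii) The scheme $F_B$ is isomorphic to a hyperplane section of $\PQ$ if and only if $B$ is
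smooth.
\end{theorem}
\proof (i) The plane $G(2,U_i)$ parametrizes the lines of $\Gw$ through the point $U_i$, and
these lines span the tangent space. If they were all in $B$, then $\PP(L)$ would be in
$\check G$. So $F_B\setminus F^\circ$ has dimension at most $1$. By lemma \ref{psi}, $F_B$
has pure dimension $3$, hence degree $24$, and $F^\circ$ is dense in it.

As $\pi^*\OO(1)=\OO_D(1)$, the closure of $\psi(F^\circ)$ is a subscheme of $D$ with the
same dimension and degree as $D$. But $D$ is Cohen--Macaulay, so this closure is $D$.
Therefore $\pi$ is a finite morphism from $D$ to $F_B$ which is an isomorphism over
$F^\circ$. Both schemes are Cohen--Macaulay, and the complements of $D^\circ$ and $F^\circ$
have codimension at least $2$. So $\OO_{F_B}$ and $\pi_*\OO_D$ are both the direct image of
$\OO_{F^\circ}$, and $\pi$ is an isomorphism.

(ii) If $B$ is smooth, apply (i). Conversely, assume that $B$ is singular and that $F_B$ is
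a hyperplane section of $\PQ$. Let $\alpha_1,\dots,\alpha_4$ be the line bundles coming from
the factors. The number $\alpha_i\alpha_j\alpha_k$ is $1$ for distinct indices and $0$
otherwise, so the $\alpha_i$ are numerically independent. As $F_B$ has dimension $3$, the
schemes $F_{B'}$ form a flat family near $B$. As $H^2(\OO_{F_B})=0$, the $\alpha_i$ extend
over an \'etale neighbourhood. So $b_2(F_{B'})\geq4$ for all $B'$ near $B$.

The pencils with singular zero scheme form an irreducible set. Indeed it is the image of the
variety of triples $(u,\phi,L')$, where $\phi\in L'$ is tangent at $u$ and $L'$ vanishes at
$u$. It contains the tangent lines to $\check G$. So we can choose $B'$ with isolated
singularities, whose quartic $f'$ has one double root and two simple roots. Then
$\Sigma_{f'}$ is the product of a quadric cone with $\PP_1\times\PP_1$, and
$b_2(\Sigma_{f'})=3$. The complement of $F_{B'}$ in $\Sigma_{f'}$ is an affine local complete
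intersection of dimension $4$. Lefschetz's theorem gives $b_2(F_{B'})=3$, a
contradiction. \fin

\section{The equation of $F_B$}

\begin{description}
\item[\sc Notations:] \ \\
{\it Let $W_0$ be a fourth plane, with coordinates $(x_0,y_0)$. Consider the multilinear
forms
\begin{align*}
e_0&=x_0x_1x_2x_3+y_0y_1y_2y_3, & e_1&=x_0x_1y_2y_3+y_0y_1x_2x_3,\\
e_2&=x_0y_1x_2y_3+y_0x_1y_2x_3, & e_3&=x_0y_1y_2x_3+y_0x_1x_2y_3 .
\end{align*}
For $h\in\CC^4$, we view $e_h=\sum h_je_j$ as an element of $W_0^\vee\otimes V$, that is, as a
pencil of $3$-forms $(\phi_r)_{r\in W_0}$. Its zero scheme in $\Gw$ is $B_h$. For
$\tau\in\CC^4$, we denote by $X_\tau\subset\PQ$ the zero scheme of
$$T_\tau=(\tau_0+\tau_1)e_0+(\tau_0-\tau_1)e_1+(\tau_2+\tau_3)e_2+(\tau_2-\tau_3)e_3 .$$
Let $\WW$ be the Weyl group of $F_4$. The long roots are the permutations of $(\pm2,0,0,0)$
and $(\pm1,\pm1,\pm1,\pm1)$, and the short roots are the permutations of
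$(\pm1,\pm1,0,0)$. Their orthogonal hyperplanes are called long and short mirrors.}
\end{description}

The $B_h$ are the normal forms of \cite{Ma} (where the words long and short are exchanged),
and the $X_\tau$ are those of \cite{CFFK}. By \cite[\S2]{CFFK}, $X_\tau$ is smooth if and
only if $\tau$ is on no short mirror, and $X_\tau\simeq X_{\tau'}$ if and only if $\tau$ and
$\tau'$ are $\WW$-conjugate in $\PP_3$. Put
$$P=h_0h_1h_2h_3,\qquad S=\sum h_j^4-2\sum_{i<j}h_i^2h_j^2,\qquad \sigma=\sum h_j^2 .$$
For $r=(x,y)$, the hyperdeterminant of $\phi_r$ is
\begin{equation}\label{quartic}
q(\phi_r)=4P(x^4+y^4)+Sx^2y^2 .
\end{equation}
As observed in \cite{Ma}, $P$ and $S$ span the classical desmic pencil. Its members $P$,
$S+8P$ and $S-8P$ are three tetrahedra, whose faces are the $12$ long mirrors and whose
vertices are the long roots. Let $\Omega\subset\PP_3$ be the complement of the long mirrors.
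By (\ref{quartic}) and lemma \ref{sing}, $B_h$ is smooth exactly for $h\in\Omega$. The Gauss
map $\gamma=P\,\nabla(S/P)$ of the desmic pencil has coordinates
$$\gamma_j(h)=8h_j^3-4\sigma h_j-\frac{S}{h_j}.$$

\begin{theorem}\label{equation}
For every $h\in\Omega$ we have $\gamma(h)\neq0$ and $F_{B_h}\simeq X_{\gamma(h)}$. Locally on
$\Omega$, the corresponding identification of $\Sigma_f$ with $\PQ$ can be chosen holomorphic
in $h$.
\end{theorem}
\proof The forms $e_j$ are invariant under the diagonal action of the quaternion units
$$g_0=1,\quad g_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
g_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad g_3=g_1g_2 .$$
Let $r_0=(x,y)$ be a root of (\ref{quartic}). Then $xy\neq0$, and the four roots are the
$g_mr_0$.

Changing the sign of one $W_k$ changes the sign of $\phi_{r_0}$, so it preserves
$\mu_{\phi_{r_0}}$. Hence $W_1,W_2,W_3$ are orthogonal for this form, and its Lagrangian
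kernel is spanned by vectors $r_k\in W_k$. The differential of $q$ at $\phi_{r_0}$ is a
nonzero multiple of the evaluation at $r_1\wedge r_2\wedge r_3$. Differentiating
(\ref{quartic}) with respect to $h_j$, we get
$$c\,e_j(r_0,r_1,r_2,r_3)=4(x^4+y^4)\partial_jP+x^2y^2\partial_jS=x^2y^2\gamma_j(h)$$
with $c\neq0$. So the vector $\tau$ with coordinates $\tau_j=e_j(r_0,r_1,r_2,r_3)$ is equal to
$\gamma(h)$ up to a nonzero factor.

By (\ref{quat}), the three lines $\xi(W_k)$ are spanned by anticommuting invertible matrices.
After conjugating $\xi$ and rescaling the $r_k$, we have
$\xi(w)=\sum_{k=1}^3[r_k,w_k]g_k$, where $[\ ,\ ]$ now denotes the determinant. At the root
$g_mr_0$ we can use $\xi\circ g_m^{-1}$. Write the elements of $L^\vee$ as
$\phi_r\mapsto[r,w_0]$ with $w_0\in W_0$. Up to nonzero constants, the four components of $a$
are then $\sum_{k=0}^3[g_mr_k,w_k]g_k$.

Represent a point $N$ of $\PQ$ by column vectors $z_0,\dots,z_3$ killed by its four
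components. The space $J_N\cap\Wt$ is given by the $8$ equations
\begin{equation}\label{system}
\sum_{k=0}^3[g_mr_k,w_k]\,g_kz_m=0,\qquad m=0,\dots,3,
\end{equation}
in the $8$ coordinates of $w_0,\dots,w_3$. The determinant of this system is $T(z)^2$, where
$T$ is an equation of $D$. Replacing every $z_m$ by $g_2z_m$ amounts to multiplying the
equations by $g_2$ and changing the signs of $w_1$ and $w_3$. So $T(g_2z)=\pm T(z)$.

The coefficients of $T$ are its values when each $z_m$ is $(1,0)$ or $(0,1)$. Put
$\epsilon_m=1$ in the first case and $\epsilon_m=-1$ in the second. In the basis
$(z_m,g_2z_m)$, whose determinant is $-1$ in both cases, the system splits into
$$[g_mr_0,w_0]+i\epsilon_m[g_mr_1,w_1]=0,\qquad [g_mr_2,w_2]-i\epsilon_m[g_mr_3,w_3]=0 .$$
Up to a constant independent of $\epsilon$, its determinant is
$d_\epsilon(r_0,r_1)\,d_\epsilon(r_2,r_3)$, where for two vectors $(x,y)$, $(x',y')$ we put
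\begin{align*}
d_\epsilon=\begin{vmatrix}
x&y&\epsilon_0x'&\epsilon_0y'\\ x&-y&\epsilon_1x'&-\epsilon_1y'\\
y&-x&\epsilon_2y'&-\epsilon_2x'\\ y&x&\epsilon_3y'&\epsilon_3x'
\end{vmatrix}
={}&-4xyx'y'(\epsilon_0\epsilon_1+\epsilon_2\epsilon_3)\\[-1.2em]
&+(x^2+y^2)(x'^2+y'^2)(\epsilon_0\epsilon_2+\epsilon_1\epsilon_3)\\
&-(x^2-y^2)(x'^2-y'^2)(\epsilon_0\epsilon_3+\epsilon_1\epsilon_2).
\end{align*}
This is zero if $\prod\epsilon_m=-1$. In the other cases we find:
$$\begin{array}{c|c|c}
\pm\epsilon& d_\epsilon & d_\epsilon(r_0,r_1)\,d_\epsilon(r_2,r_3)\\ \hline
(+,+,+,+)& 4(xy'-yx')^2&16(\tau_2-\tau_3)^2\\
(+,+,-,-)&-4(xy'+yx')^2&16(\tau_2+\tau_3)^2\\
(+,-,+,-)& 4(xx'+yy')^2&16(\tau_0+\tau_1)^2\\
(+,-,-,+)&-4(xx'-yy')^2&16(\tau_0-\tau_1)^2
\end{array}$$
As $T\neq0$ by proposition \ref{D}, we get $\tau\neq0$.

If $T(g_2z)=-T(z)$, change the sign of the second coordinate of $z_0$. Then $T$ is
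proportional to
$$\pm(\tau_2-\tau_3)e_0\pm(\tau_2+\tau_3)e_1\pm(\tau_0+\tau_1)e_2\pm(\tau_0-\tau_1)e_3 .$$
Each sign can be changed separately by applying matrices
$\mathrm{diag}(\zeta,\zeta^{-1})^{\pm1}$, with $\zeta^4=-1$, to the four factors. We obtain
$T_{(\tau_2,-\tau_3,\tau_0,\tau_1)}$, and this parameter is $\WW$-conjugate to $\tau$.
Finally, the $r_k$ can be chosen holomorphic in $h$ locally, and the signs can then be taken
constant. \fin

\begin{remark}
The variety of lines of a smooth $B$ may be singular along a curve.
\end{remark}
\proof The point $(2,1,1,1)$ is in $\Omega$, and its image is conjugate to $(3,2,2,2)$. The
corresponding $X_\tau$ is singular along a curve by \cite[\S2]{CFFK}. \fin

\section{Application to the reconstruction of $B$}

\subsection{The fibres of the Gauss map}

The group $\WW$ preserves the span of $P$ and $S$. Let $\chi$ be the determinant of this
action. It is $-1$ on long reflections and $1$ on short ones. The polynomial map
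$\Gamma=P\gamma=P\nabla S-S\nabla P$ has degree $7$ and satisfies
\begin{equation}\label{equiv}
\Gamma(gh)=\chi(g)\,g\Gamma(h)\quad(g\in\WW),\qquad h\cdot\Gamma(h)=0 .
\end{equation}
In particular a short mirror which contains $h$ also contains $\gamma(h)$.

\begin{lemma}\label{etale}
The morphism $\gamma:\Omega\to\PP_3$ is \'etale.
\end{lemma}
\proof The components $\Gamma_1,\Gamma_2,\Gamma_3$ are divisible by $h_0$. So $d\Gamma$ has
rank at most $2$ along $h_0=0$, and $h_0^2$ divides the Jacobian of $\Gamma$. The same holds
for the $12$ long mirrors. As the Jacobian has degree $24$, it is a constant multiple of
$P^2(S^2-64P^2)^2$. To see that the constant is not zero, note that
\begin{equation}\label{line}
\gamma(c,1,1,1)=-(c^2-1)^2\,(-3/c,1,1,1).
\end{equation}
So $\gamma$ is a local isomorphism from this line to itself. On the complementary plane
$h_0=h_1+h_2+h_3=0$, its differential at $(c,1,1,1)$ is the scalar
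$24-4\sigma+S=(c^2-1)(c^2-9)$. \fin

\begin{lemma}\label{count}
If $\tau$ is on no short mirror and on $k$ long mirrors, then $k\leq3$ and
$\gamma^{-1}(\tau)$ has $9-k$ points.
\end{lemma}
\proof Let $\Pi=\tau^\bot\subset\PP_3$. The fibre is the critical scheme of $S/P$ on
$\Pi\cap\Omega$, and it is reduced by lemma \ref{etale}. So we count the singular points in
$\Omega$ of the curves cut on $\Pi$ by the desmic pencil, and these points are nodes.

The base locus of the desmic pencil consists of the $16$ lines
$h_i=h_j\pm h_l\pm h_m=0$. Each of them contains short roots, and they meet only at short
roots. As $\Pi$ contains no short root, we get a pencil of plane quartics with $16$ distinct
base points. Its members are smooth at these points, hence reduced. The blow-up of the base
points has Euler characteristic $19$, and a smooth quartic has Euler characteristic $-4$.
So the Milnor numbers of all the members add up to $19+8=27$.

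The edges of the three tetrahedra also contain short roots, so $\Pi$ contains no edge. Each
tetrahedron therefore cuts $4$ distinct lines on $\Pi$, and has at most one vertex there.
These lines have $6$ nodes if $\Pi$ contains no vertex. Otherwise they have $3$ nodes and a
triple point, with total Milnor number $7$. There remain $27-18-k$ nodes. \fin

\begin{description}
\item[\sc Notations:] \ \\
{\it Let $E\subset\PP_3$ be the union of the $\WW$-translates of the line $\tau_2=\tau_3=0$
and of the two points $(1,1,1,0)$ and $(1,1,2,0)$.}
\end{description}

\begin{proposition}\label{gauss}
The image of $\gamma$ is $\PP_3\setminus E$. Every $\tau\notin E$ has a preimage lying on
exactly the same short mirrors as $\tau$.
\end{proposition}
\proof We first restrict $\gamma$ to the mirror $h_0=h_1$, with coordinates $u=h_2+h_3$,
$v=h_2-h_3$, $w=2h_0$. There
$$S+8P=v^2(u^2-w^2),\qquad S-8P=u^2(v^2-w^2),$$
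so $h\in\Omega$ means that $u^2,v^2,w^2$ are nonzero and distinct. The differential of the
ratio of these quartics is proportional to
$$\Big(\frac{v^2-w^2}{u},\frac{w^2-u^2}{v},\frac{u^2-v^2}{w}\Big).$$
For $\tau$ with $\tau_0=\tau_1$, put $(a,b,c)=(\tau_2+\tau_3,\tau_2-\tau_3,2\tau_0)$, so that
$2\tau\cdot h=au+bv+cw$. The preimages of $\tau$ on the mirror are thus the solutions in
$\Omega$ of
\begin{equation}\label{cubic}
au+bv+cw=au^3+bv^3+cw^3=0 .
\end{equation}

Assume $\tau\notin E$. Two orthogonal short roots are conjugate to $(0,0,1,\pm1)$. So the
short roots orthogonal to $\tau$ form a system which is empty, or of type $A_1$, or of type
$A_2$. It is enough to find a preimage on all the short mirrors through $\tau$. In the first
case we use lemma \ref{count}.

In the second case we may assume $\tau_0=\tau_1$. As $\tau$ is on no other short mirror,
$abc\neq0$ and $a\pm b\pm c\neq0$. If a solution of (\ref{cubic}) has $u^2=v^2$, then
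$w(w^2-u^2)=0$, and so $w=0$. If it has $w=0$, then $u^2=v^2$ and $a^2=b^2$, and the line and
the cubic are transverse there. So the solutions outside $\Omega$ are simple, and there is one
for each equality among $a^2,b^2,c^2$. By B\'ezout's theorem there is a solution in $\Omega$
unless $a^2=b^2=c^2$, in which case $\tau$ is conjugate to $(1,1,2,0)$.

In the third case we may assume $\tau=(\tau_0,1,1,1)$. The values $\tau_0=0,\pm3$ give
conjugates of $(1,1,1,0)$, and $\tau_0=\pm1$ gives conjugates of $(1,0,0,0)$. For the other
values, $(-3/\tau_0,1,1,1)$ is in $\Omega$, and it is a preimage by (\ref{line}).

It remains to show that $\gamma$ misses $E$. Assume $\gamma_2(h)=\gamma_3(h)=0$, and put
$n_j=h_j^2$. We have
\begin{align*}
S&=(n_0+n_1-n_2-n_3)^2-4n_0n_1-4n_2n_3,\\
h_2\gamma_2-h_3\gamma_3&=4(n_2-n_3)(n_2+n_3-n_0-n_1).
\end{align*}
If $n_2=n_3$, then $h_3\gamma_3=-(n_0-n_1)^2$, so $n_0=n_1$. If $n_2+n_3=n_0+n_1$, then
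$h_3\gamma_3=4(n_0n_1-n_2n_3)$, so $S^2=64P^2$. In both cases $h\notin\Omega$.

Finally let $\tau$ be $(1,1,1,0)$ or $(1,1,2,0)$, and suppose $\gamma(h)=\tau$ in $\PP_3$. The
roots orthogonal to $\tau$ form a system $A_2\times A_1$, with one long and one short factor.
Its Weyl group has order $12$ and acts on the fibre, which has at most $9$ points by lemmas
\ref{etale} and \ref{count}. So $gh=\zeta h$ for some $g$ of order $2$ or $3$ in this group,
and (\ref{equiv}) gives $\zeta=\zeta^7=\chi(g)$. There are three cases.
\begin{itemize}
\item If $g$ has order $3$, then $h$ is fixed by $g$ and orthogonal to $\tau$. So it is a
multiple of a root of the factor $A_1$, and $h\notin\Omega$.
\item If $\chi(g)=-1$, then $h$ is in the span of a long root and of an orthogonal short root.
Such a span is conjugate to that of $(2,0,0,0)$ and $(0,1,1,0)$, so $h\notin\Omega$.
\item Otherwise $g$ is a short reflection fixing $h$, and after conjugation $h_0=h_1$. The
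vector $(a,b,c)$ is proportional to $(1,1,2)$ or to $(1,1,1)$, and (\ref{cubic}) gives
respectively $(u+v)(u-v)^2=0$ or $uvw=0$. Again $h\notin\Omega$. \fin
\end{itemize}

\subsection{The hyperplane sections which are varieties of lines}

Not every smooth $B$ is a $B_h$, and not every hyperplane section is an $X_\tau$. To reach the
others we use the following results of Kostant and Rallis \cite{KR}. Let
$\mathfrak k\oplus\mathfrak p$ be a $\mathbb Z/2$-graded semisimple Lie algebra such that
$\mathfrak p$ contains a Cartan subalgebra $\mathfrak c$. Let $K$ be a connected group with
Lie algebra $\mathfrak k$ acting on $\mathfrak p$.
\begin{itemize}
\item[(a)] The closure of each orbit contains a unique closed orbit. The closed orbits are
those which meet $\mathfrak c$, and they cut on $\mathfrak c$ the orbits of the Weyl group.
\item[(b)] For $x\in\mathfrak c$, the dimension of the connected stabilizer $K_x^0$ is the
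number of mirrors through $x$, and $\mathfrak p$ is spanned by $[\mathfrak k,x]$ and
$K_x^0\cdot\mathfrak c$. If $x$ is on no mirror, it is in the closure of no other orbit.
\end{itemize}
This applies to $SL(W_0)\times Sp(W)$ acting on $W_0^\vee\otimes V$. The algebra is
$\mathfrak f_4$, the $e_h$ form $\mathfrak c$, and the Weyl group is $\WW$ \cite[\S3]{Ma}. It
also applies to $SL_2^4$ acting on $H^0(\OO_{\PQ}(1))$. There the algebra is
$\mathfrak{so}_8$, the $T_\tau$ form $\mathfrak c$, and the mirrors are our short mirrors (see
\cite[\S2]{CFFK}).

We say that a hyperplane section $X$ \emph{degenerates} to $X_\tau$ if $X_\tau$ is in the
closure of the orbit of $X$ under $\mathrm{Aut}(\PQ)$. Such a $\tau\in\PP_3$ exists exactly
when $X$ is semistable, and it is then unique up to $\WW$.

\begin{remark}\label{iso}
An isomorphism between two hyperplane sections extends to an automorphism of $\PQ$.
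\end{remark}
\proof By Lefschetz's theorem the Picard group of a hyperplane section $X$ has basis
$\alpha_1,\dots,\alpha_4$. These are the only classes $\alpha$ such that $\alpha^2$ is
numerically zero and $\alpha\cdot K_X^2=6$. So an isomorphism permutes the four
projections. \fin

\begin{theorem}\label{image}
A hyperplane section of $\PQ$ is the variety of lines of a smooth Fano $4$-fold $B$ of genus
$9$ if and only if it degenerates to some $X_\tau$ with $\tau\notin E$.
\end{theorem}
\proof Let $h\in\Omega$ and $\tau=\gamma(h)$. On a small neighbourhood $\mathcal U$ of $e_h$ in
$W_0^\vee\otimes V$, we can order the roots of the quartic and choose $\xi$ holomorphically.
The equation of $D$ then gives a holomorphic map
$$\Psi:\mathcal U\to|\OO_{\PQ}(1)|=\PP_{15}.$$
By theorem \ref{equation} we can arrange that $\Psi(e_h)=X_\tau$. Another choice of $\xi$
changes $\Psi$ by a holomorphic map from $\mathcal U$ to $PGL_2^4$.

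Let $B$ be smooth, and defined by $v\in W_0^\vee\otimes V$. By (a), some $e_h$ is in the
closure of the orbit of $v$. The discriminant of the binary quartic is an invariant, so
$h\in\Omega$. The points of this orbit in $\mathcal U$ are sent by $\Psi$ to divisors
isomorphic to $F_B$. So $F_B$ degenerates to $X_{\gamma(h)}$ by remark \ref{iso}, and
$\gamma(h)\notin E$.

Conversely let $\tau\notin E$, and choose a preimage $h$ as in proposition \ref{gauss}. We
claim that the map
$$PGL_2^4\times\mathcal U\to\PP_{15},\qquad(g,v)\mapsto g\Psi(v)$$
is a submersion at $(1,e_h)$. Its image is then a neighbourhood of $X_\tau$. So it meets the
orbit of any $X$ which degenerates to $X_\tau$, and the theorem follows.

Let $I$ be the image of the differential. It contains the tangent space to the orbit of
$X_\tau$. By theorem \ref{equation} and lemma \ref{etale}, it also contains the tangent space
to the $\PP_3$ formed by the $X_{\tau'}$.

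Let $H$ be the connected stabilizer of $e_h$. It fixes the four roots of the quartic, so it
acts trivially on $W_0$. Hence it acts on $A$ by $R$-algebra automorphisms, and it does so
faithfully because $W\subset A$. Thus $H$ embeds in the stabilizer of $X_\tau$ in $PGL_2^4$.
By (b) and the choice of $h$, the two groups have the same dimension, so $H$ is the identity
component of this stabilizer. An element of $H$ transforms the choice of $\xi$ near $e_h$ into
another choice, so it preserves $I$. By (b) applied to $T_\tau$, the space $I$ is the whole
tangent space. \fin

\begin{theorem}\label{nine}
Every smooth hyperplane section of $\PQ$ is the variety of lines of at least one and at most
nine Fano $4$-folds of genus $9$, up to isomorphism. For a general one there are exactly nine.
\end{theorem}
\proof A smooth hyperplane section is isomorphic to some $X_\tau$, with $\tau$ on no short
mirror \cite[\S2]{CFFK}. Suppose $F_B\simeq X_\tau$, and let $e_h$ be in the closure of the
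orbit of a tensor defining $B$. As in the previous proof, $X_\tau$ degenerates to
$X_{\gamma(h)}$, so $\gamma(h)$ is conjugate to $\tau$. Then $h$ is on no mirror, and
$B\simeq B_h$ by (b).

By \cite[Proposition 4]{DM}, every isomorphism between smooth linear sections of $\Gw$ of
dimension at least $3$ is induced by $Sp(W)$. With (a), this shows that $B_h\simeq B_{h'}$ if
and only if $h$ and $h'$ are $\WW$-conjugate in $\PP_3$.

So the isomorphism classes of the $B$ with $F_B\simeq X_\tau$ correspond to the orbits in
$\gamma^{-1}(\tau)$ of the stabilizer of $\tau\in\PP_3$ in $\WW/\pm1$. By lemma \ref{count},
this fibre has between $6$ and $9$ points. When the stabilizer is trivial, $\tau$ is on no
mirror, and there are exactly $9$ orbits. \fin

\end{document}
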